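\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\begin{document}

\begin{center}
{\Large\bf On the possible symplectic spectra of positive definite matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
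\end{center}

\begin{abstract}
A real positive definite matrix of order $2n$ has $2n$ eigenvalues and $n$
symplectic eigenvalues. We determine all relations between the two lists. The
squares of the symplectic eigenvalues obey the multiplicative Horn conditions
for the odd numbered and the even numbered eigenvalues, and nothing else. We
also find all possible symplectic spectra of two matrices $A,B$ for which the
eigenvalues of $A^{-1}B$ are prescribed, and all possible symplectic spectra of
a matrix and its partial transpose. These results come from one linearisation
theorem: the Riemannian distance between orbits of two symmetric subgroups of a
reductive group equals the Euclidean distance between their linear models. This
extends the solution of Thompson's conjecture, on products and sums of matrices,
from groups to reductive symmetric spaces.
\end{abstract}

\section{Introduction}

Let $\PP(N)$ denote the set of $N\times N$ real positive definite matrices. Put
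$J=\left[\begin{smallmatrix}O&I\\-I&O\end{smallmatrix}\right],$ and let $Sp(2n)$
be the group of real matrices $M$ with $M^TJM=J.$ By Williamson's theorem, each
$A\in\PP(2n)$ is congruent under $Sp(2n)$ to exactly one matrix $D\oplus D$ in
which $D$ is diagonal with entries
$$0<d_1(A)\le d_2(A)\le\cdots\le d_n(A).$$
These are the {\it symplectic eigenvalues} of $A,$ and $d(A)$ is the vector they
form. If a matrix $X$ has real eigenvalues, $\lambda(X)$ is the vector of these,
also in {\it increasing} order. Logarithms, powers and quotients of vectors are
taken coordinatewise. We write $\prec$ for majorisation, and $x\prec_{\log}y$
for $\log x\prec\log y.$

Bhatia and Jain \cite{bj} proposed to build for symplectic eigenvalues a theory
like the one available for Hermitian matrices. For sums this has been done.
Hiroshima's Ky Fan inequalities \cite{hi} were followed by those of Lidskii type
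\cite{jm}, \cite{j}, by a Schur-Horn theorem \cite{bj2}, and finally by
Paradan's description \cite{p} of all triples $(d(A),d(B),d(A+B)).$ A more basic
question is how the two spectra of a {\it single} matrix are related. Theorem 11
of \cite{bj} says that $d(A),$ with each entry repeated twice, is log majorised
by $\lambda(A),$ and that
\begin{equation}
\lambda_k(A)\le d_k(A)\le\lambda_{n+k}(A),\quad 1\le k\le n. \label{eq1}
\end{equation}
For eigenvalues and singular values, log majorisation is known to be the only
relation \cite{h54}. Our first theorem shows that here the complete answer is
quite different.

To state it we recall the solution of Horn's problem \cite{h62}. For increasing
$n$-vectors $\alpha,\beta,$ let $\Horn(\alpha,\beta)$ be the set of all
$\lambda(R+S),$ where $R,S$ are Hermitian with $\lambda(R)=\alpha,$
$\lambda(S)=\beta.$ Attach to a set $\cI=\{i_1<\cdots<i_r\}$ the partition
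$\tau(\cI)=(i_r-r,\ldots,i_1-1).$ Three $r$-element subsets $\cI,\cJ,\cK$ of
$\{1,\ldots,n\},$ $1\le r<n,$ form a {\it Horn triple} if the
Littlewood-Richardson coefficient $c^{\tau(\cK)}_{\tau(\cI)\tau(\cJ)}$ is not
zero. Klyachko \cite{k1} and Knutson and Tao \cite{kt} proved that an increasing
vector $\gamma$ is in $\Horn(\alpha,\beta)$ if and only if
\begin{equation}
\sum_{k=1}^n\gamma_k=\sum_{k=1}^n(\alpha_k+\beta_k),\qquad
\sum_{k\in\cK}\gamma_k\ge\sum_{i\in\cI}\alpha_i+\sum_{j\in\cJ}\beta_j
\label{eq2}
\end{equation}
for all Horn triples. The set is unchanged if $R,S$ are required to be real. The
set $\Horn(\alpha,\beta,\gamma)$ of spectra of sums of three matrices has a
description of the same kind. See \cite{f} for all this.

For an increasing $2n$-vector $\lambda$ let
$$\lambda_{\odd}=(\lambda_1,\lambda_3,\ldots,\lambda_{2n-1}),\qquad
\lambda_{\even}=(\lambda_2,\lambda_4,\ldots,\lambda_{2n}).$$

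\begin{theorem}\label{thm1}
Let $\lambda\in\R^{2n}$ and $d\in\R^n$ be positive increasing vectors. The
following are equivalent.
\begin{itemize}
\item[(i)] There exists $A\in\PP(2n)$ with $\lambda(A)=\lambda$ and $d(A)=d.$
\item[(ii)] We have $\prod_{k=1}^nd_k^2=\prod_{i=1}^{2n}\lambda_i,$ and for
every Horn triple
\begin{equation}
\prod_{k\in\cK}d_k^2\ \ge\ \prod_{i\in\cI}\lambda_{2i-1}
\prod_{j\in\cJ}\lambda_{2j}. \label{eq3}
\end{equation}
\item[(iii)] There exist $P,Q\in\PP(n)$ with $\lambda(P)=\lambda_{\odd},$
$\lambda(Q)=\lambda_{\even}$ and $\lambda(PQ)=d^2.$
\end{itemize}
\end{theorem}

Since $d(P\oplus Q)^2=\lambda(PQ),$ every pair of spectra that occurs at all
occurs for a block diagonal matrix whose two blocks have interlacing
eigenvalues. The simplest of the conditions \eqref{eq3} give the optimal form of
the bounds in \cite{bj}.

\begin{corollary}\label{cor2}
Let $A\in\PP(2n),$ $\lambda=\lambda(A)$ and $d=d(A).$ Then for $1\le k\le n$
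\begin{equation}
\max_{i+j=2k+1}\lambda_i\lambda_j\ \le\ d_k^2\ \le\
\min_{i+j=2n+2k-1}\lambda_i\lambda_j, \label{eq4}
\end{equation}
and
\begin{equation}
(\lambda_j\lambda_{2n+1-j})_{j=1}^n\ \prec_{\log}\ d^2\ \prec_{\log}\
(\lambda_{2j-1}\lambda_{2j})_{j=1}^n. \label{eq5}
\end{equation}
For every $\lambda,$ each of these bounds is attained.
\end{corollary}

The case $d_1^2\ge\lambda_1\lambda_2$ of \eqref{eq4} goes back to Wolf, Eisert
and Plenio \cite{wep}.

Next we turn to perturbation theory. Norm bounds for $d(B)-d(A)$ were given in
\cite{bj} and \cite{igw}. Symplectic eigenvalues are invariants of congruence,
and the complete invariant of a pair $A,B$ under all congruences is
$\lambda(A^{-1}B).$ So one may ask exactly what this vector and $d(A)$ say about
$d(B).$

\begin{theorem}\label{thm3}
Let $x,y\in\R^n$ and $\mu\in\R^{2n}$ be positive increasing vectors. There exist
$A,B\in\PP(2n)$ with $d(A)=x,$ $d(B)=y$ and $\lambda(A^{-1}B)=\mu$ if and only
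if
\begin{equation}
2\log y\in\Horn(2\log x,\ \log\mu_{\odd},\ \log\mu_{\even}). \label{eq6}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor4}
Let $A,B\in\PP(2n)$ and $\mu=\lambda(A^{-1}B).$ Then
\begin{equation}
d(B)/d(A)\ \prec_{\log}\ \bigl(\sqrt{\mu_{2j-1}\mu_{2j}}\,\bigr)_{j=1}^n,
\label{eq7}
\end{equation}
and equality is possible for all values of $d(A)$ and $\mu.$ In particular, if
$\mu_1\mu_2\ge1,$ then $d_j(B)\ge d_j(A)$ for all $j.$
\end{corollary}

Our third problem comes from quantum information. Let $n=p+q$ with $p,q\ge1,$
and put
$$E=I_p\oplus(-I_q),\qquad \Gamma=I_n\oplus E,\qquad A^\Gamma=\Gamma A\Gamma.$$
A matrix $A$ with $d_1(A)\ge1/2$ is the covariance matrix of a Gaussian state of
$p+q$ modes, and $A^\Gamma$ is that of its {\it partial transpose} \cite{ww}.
The vector $d(A)$ determines the spectrum of the state, and $d(A^\Gamma)$
determines its logarithmic negativity, a standard measure of entanglement.
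Serafini \cite{s} showed that at most $\min(p,q)$ entries of $d(A^\Gamma)$ can
lie below $1/2.$ Here is the full relation between the two vectors.

\begin{theorem}\label{thm5}
Let $x,y\in\R^n$ be positive increasing vectors, and let $m=\min(p,q).$ The
following are equivalent.
\begin{itemize}
\item[(i)] There exists $A\in\PP(2n)$ with $d(A)=x$ and $d(A^\Gamma)=y.$
\item[(ii)] There exist two $n\times n$ Hermitian matrices with spectra $\log x$
and $\log y$ that have the same diagonal blocks of orders $p$ and $q.$
\item[(iii)] For some $s_1\ge\cdots\ge s_m\ge0,$
$$\log y\in\Horn\bigl(\log x,\ (-s_1,\ldots,-s_m,0,\ldots,0,s_m,\ldots,s_1)\bigr).$$
\end{itemize}
Thus the pairs $(\log d(A),\log d(A^\Gamma))$ form a convex polyhedral cone.
These conditions imply
\begin{equation}
\prod_{j=1}^nx_j=\prod_{j=1}^ny_j,\qquad x_j\le y_{j+m},\quad y_j\le x_{j+m}
\quad(1\le j\le n-m), \label{eq8}
\end{equation}
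and when $m=1$ they are equivalent to \eqref{eq8}.
\end{theorem}

Each of these problems asks when an orbit of one group meets an orbit of
another. Our main theorem says that every problem of this type can be
linearised, provided both groups are defined by involutions.

Call a closed subgroup $G$ of $GL(N,\R)$ {\it reductive} if it is stable under
transposition and $G=K\exp\fp.$ Here $K$ is the group of orthogonal matrices in
$G,$ and $\fp$ is the space of symmetric matrices in the Lie algebra $\fg$ of
$G.$ By an {\it involution} of $G$ we mean a continuous automorphism $\sigma$
such that
$$\sigma^2=\mathrm{id},\qquad \sigma(g^T)=\sigma(g)^T,\qquad
\tr\sigma(X)\sigma(Y)=\tr XY\quad(X,Y\in\fg).$$
We use the same letter for the automorphism and its differential. Let $\fp^\pm$
be the $\pm1$ eigenspaces of $\sigma$ in $\fp.$ Let $H$ be the group of fixed
points of $\sigma,$ or any open subgroup of it. For $a\in\fp^-$ define the {\it
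orbit} and its {\it linear model} by
\begin{equation}
\cO(a)=\{he^ah^T:h\in H\},\qquad
\cL(a)=\{Y+kak^T:Y\in\fp^+,\ k\in H\cap K\}. \label{eq9}
\end{equation}
The matrices with given eigenvalues form such an orbit, and so do the matrices
with given symplectic eigenvalues. Distances in $\fp$ are measured with the
Frobenius norm $\|\cdot\|_2,$ and distances in $\PP(N)$ with the Riemannian
metric
$$\delta(C,C')=\|\log(C^{-1/2}C'C^{-1/2})\|_2.$$

\begin{theorem}\label{thm6}
Let $\sigma_1,\sigma_2$ be two involutions of a reductive group $G,$ not
necessarily commuting. For $i=1,2$ let $a_i\in\fp_i^-,$ and let $\cO_i(a_i)$ and
$\cL_i(a_i)$ be the sets \eqref{eq9} for $\sigma_i$ and $H_i.$ Then
\begin{equation}
\min_{C_i\in\cO_i(a_i)}\delta(C_1,C_2)=\min_{X_i\in\cL_i(a_i)}\|X_1-X_2\|_2,
\label{eq10}
\end{equation}
and both minima are attained. In particular, the two orbits meet if and only if
their linear models meet.
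\end{theorem}

Take for $G$ the product of a group with itself, let $\sigma_1(g)=(g^T)^{-1},$
and let $\sigma_2$ exchange the factors. Then the last sentence of Theorem
\ref{thm6} says that the spectra of products $e^Xe^Y$ are the exponentials of
the spectra of sums $X+Y,$ when $X$ and $Y$ run over given isospectral classes.
This is {\it Thompson's conjecture}. It was proved by Klyachko \cite{k2} for
complex matrices, and for other groups by Alekseev, Meinrenken and Woodward
\cite{amw}, Evens and Lu \cite{el}, and Kapovich, Leeb and Millson \cite{klm}.
These are the closest earlier results known to us. The convexity theorems of
Kostant \cite{ko} and van den Ban \cite{ban} are in the same spirit, but concern
the Iwasawa projection.

Two ideas in our proof are borrowed. Joining a multiplicative problem to an
additive one by a scaling parameter is the strategy of \cite{amw}, where it is
carried out with Poisson geometry. The observation that extremal configurations
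are reducible is already in Horn's paper \cite{h62}. We apply these ideas to the
distance between two orbits, and this makes the argument elementary.

We prove Theorem \ref{thm6} in Section 2, Theorems \ref{thm1} and \ref{thm3} and
their corollaries in Section 3, and Theorem \ref{thm5} in Section 4. Section 5
contains a convexity theorem for reductive symmetric spaces and an application
to canonical correlations.

We will need some standard properties of $\delta,$ for which see Chapter 6 of
\cite{b2}. It is invariant under congruences, and closed bounded sets are
compact. The geodesic from $C$ to $C'$ is $s\mapsto(C'C^{-1})^sC.$ A nonempty
closed set that contains the geodesic between any two of its points has a unique
point nearest to a given point. Finally, for symmetric $X$ and $Y,$
\begin{equation}
\delta(e^X,e^Y)\ge\|X-Y\|_2. \label{eq11}
\end{equation}

\section{Proof of Theorem \ref{thm6}}

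We will show that the distance between $\cO_1(ta_1)$ and $\cO_2(ta_2)$ is
proportional to $t,$ and then let $t$ tend to $0.$

Let $\cP=G\cap\PP(N)=\exp\fp$ and $K_i=H_i\cap K.$ The set $\cP$ is stable under
real powers and under congruences by elements of $G.$ Since the polar
decomposition is unique, $\sigma_i$ fixes both polar factors of each element of
$H_i.$ Hence $H_i=\exp(\fp_i^+)K_i,$ the group $H_i$ is stable under
transposition, and $K_i$ is compact.

For $C,C'\in\cP$ put
\begin{equation}
\Lambda(C,C')=\log(C'C^{-1})=C^{1/2}\log(C^{-1/2}C'C^{-1/2})\,C^{-1/2}.
\label{eq12}
\end{equation}
This is an element of $\fg.$ It is diagonalisable with real eigenvalues, and
$\delta^2(C,C')=\tr\Lambda(C,C')^2.$ The last expression in \eqref{eq12} shows
that
\begin{equation}
\sigma_i(\Lambda(C,C'))=\Lambda(\sigma_i(C),\sigma_i(C')). \label{eq13}
\end{equation}
So each $\sigma_i$ is an isometry of $\cP$ that fixes $I.$

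Suppose $C$ and $C'$ depend smoothly on a parameter $s,$ and let $Z=C'C^{-1}$
and $L=\log Z.$ The derivative of $\tr(\log Z)^2$ is $2\tr L\dot ZZ^{-1}.$ Since
$\dot ZZ^{-1}=\dot C'C'^{-1}-Z\dot CC^{-1}Z^{-1},$ and $L$ commutes with $Z,$ we
get
\begin{equation}
\frac{d}{ds}\,\delta^2(C,C')=2\tr L\bigl(\dot C'C'^{-1}-\dot CC^{-1}\bigr).
\label{eq14}
\end{equation}

The following identity is the main step.

\begin{lemma}\label{lem7}
Let $C_i=h_ie^{a_i}h_i^T,$ with $h_i\in H_i,$ be a pair of points at which the
distance between $\cO_1(a_1)$ and $\cO_2(a_2)$ is attained. Let
$L=\Lambda(C_1,C_2).$ Then
\begin{equation}
\tr L\bigl(h_2a_2h_2^{-1}-h_1a_1h_1^{-1}\bigr)=\tr L^2. \label{eq15}
\end{equation}
\end{lemma}

\begin{proof}
Consider the closed set
$$\cS=\{C\in\cP:C^{-1}LC=L^T\}.$$
By \eqref{eq12} the matrices $LC_1$ and $LC_2=Le^LC_1$ are symmetric. So $C_1$
and $C_2$ belong to $\cS.$

First we show that
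\begin{equation}
\sigma_1(L)=\sigma_2(L)=-L. \label{eq16}
\end{equation}
Let $\xi\in\fg$ be fixed by $\sigma_i.$ The curve $e^{s\xi}C_ie^{s\xi^T}$ lies
in $\cO_i(a_i).$ So minimality and \eqref{eq14} give
$$0=\tr L(\xi+C_i\xi^TC_i^{-1})=\tr L\xi+\tr L^T\xi^T=2\tr L\xi.$$
Then also $\tr\sigma_i(L)\xi=\tr L\sigma_i(\xi)=0.$ Choosing
$\xi=(L+\sigma_i(L))^T$ we get $\|L+\sigma_i(L)\|_2=0,$ which is \eqref{eq16}.

Apply $\sigma_i$ to the equation that defines $\cS.$ By \eqref{eq16} we see that
$\sigma_i(\cS)=\cS.$ If $C,C'\in\cS,$ then
$$LC'C^{-1}=C'L^TC^{-1}=C'C^{-1}L.$$
Hence all powers of $C'C^{-1}$ commute with $L,$ and the geodesic
$(C'C^{-1})^sC$ stays in $\cS.$ So $\cS$ has a unique point $C_0$ nearest to
$I.$ Each $\sigma_i$ is an isometry that preserves $\cS$ and fixes $I.$
Therefore
\begin{equation}
\sigma_1(C_0)=\sigma_2(C_0)=C_0. \label{eq17}
\end{equation}

Now let $E_\ell$ be the eigenspace of $L$ for the eigenvalue $\ell.$ For
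$C,C'\in\cS$ the matrix $C'C^{-1}$ leaves each $E_\ell$ invariant, and we define
$$\beta(C,C')=\tr L\Lambda(C,C')
=\sum_\ell\ell\,\log\det\bigl(C'C^{-1}|_{E_\ell}\bigr).$$
Determinants are multiplicative, and so
\begin{equation}
\beta(C,C'')=\beta(C,C')+\beta(C',C'')\qquad(C,C',C''\in\cS). \label{eq18}
\end{equation}
In particular, $\beta$ is antisymmetric. From \eqref{eq13} and \eqref{eq16} we
have
\begin{equation}
\beta(\sigma_i(C),\sigma_i(C'))=-\beta(C,C'). \label{eq19}
\end{equation}
The equations \eqref{eq17}--\eqref{eq19} give
$$\beta(\sigma_i(C_i),C_i)=\beta(\sigma_i(C_i),C_0)+\beta(C_0,C_i)
=2\beta(C_0,C_i).$$
On the other hand $\sigma_i(C_i)=h_ie^{-a_i}h_i^T,$ so that
$\Lambda(\sigma_i(C_i),C_i)=2h_ia_ih_i^{-1}.$ Hence
$$\beta(C_0,C_i)=\tr Lh_ia_ih_i^{-1},\quad i=1,2.$$
Finally, $\tr L^2=\beta(C_1,C_2)=\beta(C_0,C_2)-\beta(C_0,C_1).$ This is
\eqref{eq15}.
\end{proof}

Next we introduce the scaling. Let $w=(Y_1,k_1,Y_2,k_2),$ where $Y_i\in\fp_i^+$
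and $k_i\in K_i,$ and put
$$C_i(t,w)=e^{tY_i/2}k_i\,e^{ta_i}\,k_i^Te^{tY_i/2}.$$
For fixed $t>0,$ the pair $(C_1(t,w),C_2(t,w))$ runs over all of
$\cO_1(ta_1)\times\cO_2(ta_2).$ The matrix $\log(C_1^{-1/2}C_2C_1^{-1/2})$ is a
real analytic function of $(t,w)$ that vanishes at $t=0.$ Hence
$$f(t,w)=t^{-2}\,\delta^2(C_1(t,w),C_2(t,w))$$
extends smoothly to $t=0,$ where its value is
$$f(0,w)=\|(Y_2+k_2a_2k_2^T)-(Y_1+k_1a_1k_1^T)\|_2^2.$$
Let $F(t)=\inf_wf(t,w).$ Theorem \ref{thm6} says that $F(1)=F(0),$ and that these
two infima are attained.

\begin{lemma}\label{lem8}
There is a compact set $W$ such that $F(t)=\min_{w\in W}f(t,w)$ for all
$0\le t\le1.$
\end{lemma}

\begin{proof}
Let $c=\|a_1\|_2+\|a_2\|_2.$ When $Y_1=Y_2=0$ we have $f(t,w)\le c^2.$ So we may
confine ourselves to points $w$ with $f(t,w)\le c^2.$

Let $\fp_0=\fp_1^+\cap\fp_2^+.$ We claim that $w$ can be changed, without
changing $f(t,w),$ so that $Y_1$ is orthogonal to $\fp_0.$ If $t=0,$ subtract
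from both $Y_1$ and $Y_2$ the projection of $Y_1$ on $\fp_0.$ Let $t>0.$ The set
$\exp\fp_0$ consists of the points of $\cP$ fixed by both involutions. Let $e^Z$
be a point of this set nearest to $e^{tY_1}.$ The matrix $e^{-Z/2}$ lies in
$H_1\cap H_2.$ So congruence by it preserves the two orbits, the set
$\exp\fp_0,$ and all distances. Write
$$e^{-Z/2}e^{tY_i/2}k_i=e^{tY_i'/2}k_i',\qquad Y_i'\in\fp_i^+,\ k_i'\in K_i.$$
The new parameters give the same value of $f,$ and $I$ is a point of $\exp\fp_0$
nearest to $e^{tY_1'}=e^{-Z/2}e^{tY_1}e^{-Z/2}.$ Applying \eqref{eq14} to the
curves $e^{s\xi},$ $\xi\in\fp_0,$ we get $\tr Y_1'\xi=0.$ This proves the claim.

For $t>0$ we have $\delta(C_i(t,w),e^{tY_i})=t\|a_i\|_2.$ So \eqref{eq11} and
the triangle inequality give
$$\|Y_1-Y_2\|_2\le f(t,w)^{1/2}+c\le2c.$$
For $t=0$ the same bound follows from the triangle inequality alone. The linear
map $(Y_1,Y_2)\mapsto Y_1-Y_2$ is injective on
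$(\fp_1^+\cap\fp_0^\perp)\times\fp_2^+.$ Hence $\|Y_1\|_2$ and $\|Y_2\|_2$ are
at most some number $r$ that does not depend on $t.$ Take for $W$ the set of all
$w$ with $\|Y_1\|_2,\|Y_2\|_2\le r.$
\end{proof}

Now we can complete the proof. By Lemma \ref{lem8} the infima are attained.
Since $\partial f/\partial t$ is bounded on $[0,1]\times W,$ the function $F$ is
Lipschitz on $[0,1].$ Let $t\in(0,1)$ be a point at which it is differentiable.
Choose $h_i\in H_i$ so that the points $C_i=h_ie^{ta_i}h_i^T$ realise the
distance between $\cO_1(ta_1)$ and $\cO_2(ta_2),$ and let $L=\Lambda(C_1,C_2).$
The smooth function
$$\varphi(s)=s^{-2}\,\delta^2(h_1e^{sa_1}h_1^T,\ h_2e^{sa_2}h_2^T)$$
satisfies $\varphi(s)\ge F(s),$ with equality at $s=t.$ So $F'(t)=\varphi'(t),$
and by \eqref{eq14}
$$F'(t)=\frac{2}{t^3}\Bigl[\tr L\bigl(h_2(ta_2)h_2^{-1}-h_1(ta_1)h_1^{-1}\bigr)
-\tr L^2\Bigr].$$
This is zero by Lemma \ref{lem7}, applied to $ta_1$ and $ta_2.$ A Lipschitz
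function whose derivative vanishes almost everywhere is constant. Hence
$F(1)=F(0).$ \hfill$\blacksquare$

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

We begin by working out the sets \eqref{eq9} for three involutions. In each case
$H$ is the full group of fixed points, and $X,X'$ denote real symmetric
matrices.

\vskip0.1in
\noindent{\bf (a) Eigenvalues.} On $GL(N,\R)$ let $\theta(g)=(g^T)^{-1}.$ Then
$H$ is the orthogonal group and $\fp^+=0.$ For $a=\diag(\alpha),$ with $\alpha$
increasing,
$$\cO(a)=\{A:\log\lambda(A)=\alpha\},\qquad\cL(a)=\{X:\lambda(X)=\alpha\}.$$

\noindent{\bf (b) Symplectic eigenvalues.} On $GL(2n,\R)$ let
$\sigma(g)=J^T(g^T)^{-1}J.$ Then $H=Sp(2n),$ and $\fp^-$ consists of the
symmetric matrices that commute with $J.$ The correspondence
$$\begin{bmatrix}U&-V\\V&U\end{bmatrix}\longleftrightarrow U+iV$$
identifies $\fp^-$ with the $n\times n$ Hermitian matrices, and $H\cap K$ with
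the unitary group. The component of $X$ in $\fp^-$ is $\frac12(X+J^TXJ).$ The
Hermitian matrix that corresponds to it is
\begin{equation}
\eta(X)=\tfrac12(P+R)+\tfrac i2(Q^T-Q),\qquad\text{where }
X=\begin{bmatrix}P&Q\\Q^T&R\end{bmatrix}. \label{eq20}
\end{equation}
For $a=\diag(\alpha)\oplus\diag(\alpha),$ Williamson's theorem and the spectral
theorem give
$$\cO(a)=\{A:\log d(A)=\alpha\},\qquad\cL(a)=\{X:\lambda(\eta(X))=\alpha\}.$$

\noindent{\bf (c) Relative eigenvalues.} Regard $GL(N,\R)\times GL(N,\R)$ as a
group of block diagonal matrices, and let $\kappa$ exchange the two blocks. Then
$H$ consists of the pairs $(g,g).$ For $a=\frac12(-\diag(\alpha),\diag(\alpha)),$
simultaneous diagonalisation by congruence gives
$$\cO(a)=\{(A,B):\log\lambda(A^{-1}B)=\alpha\},\qquad
\cL(a)=\{(X,X'):\lambda(X'-X)=\alpha\}.$$

For a product of two involutions on a product of two groups, the orbits and
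their linear models are the products of those of the factors.

The linear problem to which (a) and (b) lead has already been solved, in the
study of angular momenta in the $N$-body problem. Chenciner and
Jim\'enez-P\'erez \cite{cj}, using a combinatorial lemma of Fomin, Fulton, Li
and Poon \cite{fflp}, proved that for every increasing $\gamma\in\R^{2n}$
\begin{equation}
\{2\lambda(\eta(X)):\lambda(X)=\gamma\}=\Horn(\gamma_{\odd},\gamma_{\even}).
\label{eq21}
\end{equation}
They fix $X$ and vary the orthogonal complex structure $J,$ which is equivalent.
Their $X$ is positive semidefinite, but adding $cI$ to $X$ shifts both sides of
\eqref{eq21} by $2c.$

\vskip0.1in
\noindent{\it Proof of Theorem \ref{thm1}.} Apply Theorem \ref{thm6} to $\theta$
and $\sigma.$ It shows that (i) holds if and only if there is an $X$ with
$\lambda(X)=\log\lambda$ and $\lambda(\eta(X))=\log d.$ By \eqref{eq21} this
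means that
\begin{equation}
2\log d\in\Horn(\log\lambda_{\odd},\log\lambda_{\even}), \label{eq22}
\end{equation}
and by \eqref{eq2} this is (ii).

Now apply Theorem \ref{thm6} to $\theta\times\theta$ and $\kappa,$ with $N=n.$ A
pair $(P^{-1},Q)$ with the spectra required in (iii) exists if and only if there
are $X,X'$ with $\lambda(-X)=\log\lambda_{\odd},$
$\lambda(X')=\log\lambda_{\even}$ and $\lambda(X'-X)=2\log d.$ This is again
\eqref{eq22}. \hfill$\blacksquare$

\vskip0.1in
\noindent{\it Proof of Corollary \ref{cor2}.} Let
$\gamma\in\Horn(\alpha,\beta).$ Weyl's inequalities say that
$\gamma_k\ge\alpha_i+\beta_j$ when $i+j=k+1,$ and that
$\gamma_k\le\alpha_i+\beta_j$ when $i+j=n+k.$ The theorems of Lidskii and Ky Fan
say that
$$(\alpha_j+\beta_{n+1-j})_{j=1}^n\prec\gamma\prec\alpha+\beta.$$
See Chapter III of \cite{b1}. Applied to \eqref{eq22}, these give \eqref{eq4}
and \eqref{eq5}.

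Given any division of the $\lambda_i$ into $n$ pairs, there is a diagonal matrix
whose symplectic eigenvalues are the geometric means of the pairs. This shows
that both bounds in \eqref{eq5} are attained. For the lower bound in
\eqref{eq4}, pair $i$ with $2k+1-i$ for $i\le2k.$ For the upper bound, pair $i$
with $2n+2k-1-i$ for $i\ge2k-1.$ In both cases pair the remaining indices
consecutively. \hfill$\blacksquare$

\vskip0.1in
\noindent{\it Proof of Theorem \ref{thm3}.} Apply Theorem \ref{thm6} to
$\sigma\times\sigma$ and $\kappa,$ with $N=2n.$ The required $A,B$ exist if and
only if there are symmetric $X$ and $\Delta$ such that
\begin{equation}
\lambda(\eta(X))=\log x,\qquad\lambda(\Delta)=\log\mu,\qquad
\lambda(\eta(X)+\eta(\Delta))=\log y. \label{eq23}
\end{equation}
The map $\eta$ is onto the Hermitian matrices. Conjugating $\Delta$ by
orthogonal symplectic matrices preserves its spectrum, and conjugates
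$\eta(\Delta)$ by arbitrary unitary matrices. So, by \eqref{eq21}, the matrices
$2\eta(\Delta)$ with $\lambda(\Delta)=\log\mu$ are exactly the sums of two
Hermitian matrices with spectra $\log\mu_{\odd}$ and $\log\mu_{\even}.$ Hence
\eqref{eq23} can be solved if and only if \eqref{eq6} holds.
\hfill$\blacksquare$

\vskip0.1in
\noindent{\it Proof of Corollary \ref{cor4}.} In the notation of \eqref{eq23},
the theorems of Lidskii and Ky Fan give
$$\log y-\log x\prec\lambda(\eta(\Delta))\prec
\tfrac12(\log\mu_{\odd}+\log\mu_{\even}).$$
This is \eqref{eq7}. Equality holds for $A=\diag(x)\oplus\diag(x)$ and
$B=A\,(\diag(\mu_{\odd})\oplus\diag(\mu_{\even})).$ It follows from \eqref{eq7}
that every entry of $d(B)/d(A)$ is at least $\sqrt{\mu_1\mu_2}.$
\hfill$\blacksquare$

\section{Proof of Theorem \ref{thm5}}

Let $\sigma_1$ be the involution $\sigma$ of Section 3, and let
$\sigma_2(g)=\Gamma\sigma(\Gamma g\Gamma)\Gamma.$ The orbits and linear models
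for $\sigma_2$ are obtained from those for $\sigma$ on conjugating by $\Gamma.$
So, by Theorem \ref{thm6}, statement (i) holds if and only if there is a
symmetric $X$ with
\begin{equation}
\lambda(\eta(X))=\log x,\qquad\lambda(\eta(\Gamma X\Gamma))=\log y.
\label{eq24}
\end{equation}
With $X$ as in \eqref{eq20} we have
$$2\eta(\Gamma X\Gamma)=P+ERE+i(EQ^T-QE).$$
Partition all $n\times n$ matrices according to $n=p+q.$ The $(1,1)$ blocks of
$\eta(X)$ and $\eta(\Gamma X\Gamma)$ are equal, and their $(2,2)$ blocks are
complex conjugates of each other. Their $(1,2)$ blocks are, respectively,
$$\tfrac12(P_{12}+R_{12})+\tfrac i2(Q_{21}^T-Q_{12})\quad\text{and}\quad
\tfrac12(P_{12}-R_{12})+\tfrac i2(Q_{21}^T+Q_{12}).$$
These two can be prescribed arbitrarily and independently. Thus the pairs
$(\eta(X),\eta(\Gamma X\Gamma))$ are exactly the pairs of Hermitian matrices of
the form
$$\begin{bmatrix}T_1&Z\\Z^*&T_2\end{bmatrix},\qquad
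\begin{bmatrix}T_1&Z'\\Z'^*&\overline{T_2}\end{bmatrix}.$$
The matrices $T_2$ and $\overline{T_2}$ are unitarily similar. So replacing the
second by the first does not change the possible pairs of spectra. Hence
\eqref{eq24} can be solved if and only if (ii) holds.

Statement (ii) says that the difference of two matrices with spectra $\log y$
and $\log x$ has zero diagonal blocks. A Hermitian matrix with zero diagonal
blocks has the eigenvalues $\pm s_1,\ldots,\pm s_m$ and $n-2m$ further zeros,
where the $s_j$ are the singular values of its $(1,2)$ block. Conversely, every
Hermitian matrix with such a spectrum is unitarily similar to one with zero
diagonal blocks. So (ii) and (iii) are equivalent. By \eqref{eq2}, the triples
$(\log x,\log y,s)$ allowed in (iii) form a convex polyhedral cone, and so does
its projection on the first two components.

The difference just considered has trace zero, at most $m$ positive eigenvalues,
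and at most $m$ negative ones. So \eqref{eq8} follows from Weyl's inequalities.

Finally, let $m=1$ and assume \eqref{eq8}. Put $z_j=\max(x_j,y_j).$ Then
$$x_1\le z_1\le x_2\le\cdots\le x_n\le z_n,\qquad
y_1\le z_1\le y_2\le\cdots\le y_n\le z_n.$$
Let $T=\diag(\log z).$ By the converse of the interlacing theorem for rank one
perturbations (Section 4.3 of \cite{hj}) there are vectors $u,v$ such that
$\lambda(T-uu^*)=\log x$ and $\lambda(T-vv^*)=\log y.$ The difference
$uu^*-vv^*$ has rank at most two and trace zero. So its spectrum is
$(-s,0,\ldots,0,s)$ for some $s\ge0,$ and (iii) holds. \hfill$\blacksquare$

\vskip0.2in
\noindent{\bf Example}\ \ For $m>1$ the conditions \eqref{eq8} are not
sufficient. Let $p=q=2$ and
$$\log x=(0,0,0,1),\qquad\log y=(1-3b,b,b,b),\qquad\tfrac13\le b\le1.$$
Then \eqref{eq8} holds. The two diagonal blocks of a Hermitian matrix with
spectrum $\log x$ have spectra $(0,t)$ and $(0,1-t),$ for some $0\le t\le1.$ In
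a Hermitian matrix with spectrum $\log y,$ both blocks have largest eigenvalue
$b.$ So (ii) forces $b=1/2.$

\section{Some remarks}

For a general symmetric space, Theorem \ref{thm6} gives a convexity theorem. Let
$G$ be a connected reductive group, $\sigma$ an involution of $G,$ and $H$ the
identity component of its group of fixed points. Let $\mathfrak{a}_+$ be a
closed Weyl chamber for the action of $H\cap K$ on $\fp^-,$ and let $\pi$ be the
orthogonal projection of $\fp$ onto $\fp^-.$

\begin{corollary}\label{cor9}
For every $a\in\fp,$
\begin{equation}
\{b\in\mathfrak{a}_+:Ke^aK\cap He^bK\ne\emptyset\}
=\mathfrak{a}_+\cap\{\pi(kak^T):k\in K\}, \label{eq25}
\end{equation}
and this set is a convex polytope.
\end{corollary}

\begin{proof}
An element $g$ of $G$ is in $Ke^aK$ if and only if $gg^T$ is in the orbit
$\cO(2a)$ for $\theta.$ It is in $He^bK$ if and only if $gg^T$ is in the orbit
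$\cO(2b)$ for $\sigma.$ The set $\{\pi(kak^T):k\in K\}$ is invariant under
$H\cap K.$ So \eqref{eq25} follows from Theorem \ref{thm6}.

The theorem of O'Shea and Sjamaar \cite{os}, in the form given in Section 5 of
\cite{hz}, says that the projection of an isospectral class of a real reductive
Lie algebra on a subalgebra stable under the Cartan involution meets a closed
Weyl chamber of the subalgebra in a convex polytope. Apply this to the
subalgebra of $\fg$ fixed by $\theta\sigma.$ Its symmetric part is $\fp^-,$ and
its skew-symmetric part is the Lie algebra of $H\cap K.$
\end{proof}

Other involutions give other matrix theorems. Partition $A\in\PP(p+q)$ into
blocks $A_{ij}.$ The singular values $\rho_1,\ldots,\rho_m$ of
$A_{11}^{-1/2}A_{12}A_{22}^{-1/2}$ are its {\it canonical correlations}. Their
relation with the eigenvalues of $A$ is an old topic in statistics; see, e.g.,
\cite{dr}.

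\begin{corollary}\label{cor10}
There exists $A\in\PP(p+q)$ with eigenvalues $\lambda$ and canonical
correlations $\rho_j$ if and only if there exists a real symmetric matrix with
eigenvalues $\log\lambda$ whose $(1,2)$ block has singular values
$\artanh\rho_j.$
\end{corollary}

\begin{proof}
The fixed points of the involution $g\mapsto EgE$ are the invertible block
diagonal matrices. Canonical correlations are a complete set of invariants for
congruence by these. If $a$ has zero diagonal blocks, and its $(1,2)$ block has
singular values $s_j,$ then the canonical correlations of $e^a$ are $\tanh s_j.$
Apply Theorem \ref{thm6} to this involution and $\theta.$
\end{proof}

The same proof works for complex matrices. For these, the linear problem in
Corollary \ref{cor10} is solved by inequalities of Horn type in \cite{fflp}.

We have used only the last sentence of Theorem \ref{thm6}. The equation
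\eqref{eq10} also measures how far a pair of spectra is from being possible. For
instance, by \eqref{eq21} and the Hoffman-Wielandt inequality, the Riemannian
distance between the sets $\{A:\lambda(A)=\lambda\}$ and $\{A:d(A)=d\}$ is
$\sqrt2$ times the Euclidean distance from $\log d$ to the polytope
$\frac12\Horn(\log\lambda_{\odd},\log\lambda_{\even}).$

Theorem \ref{thm1} by itself can also be reached by another route, on combining
Klyachko's multiplicative theorem \cite{k2} for the product $A^{1/2}JA^{1/2}$
with the argument in \cite{cj}. We know of no such route to Theorem \ref{thm5}
or Corollary \ref{cor9}.

Finally, Theorem \ref{thm6} does not extend to three involutions. Take the
hyperbolic plane, with the reflections in two perpendicular lines and the
reflection in their common point. The distances $s_1,s_2,r$ of a point from the
three fixed sets satisfy $\sinh^2r=\sinh^2s_1+\sinh^2s_2.$ In the linear model
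they satisfy $r^2=s_1^2+s_2^2.$

\vskip0.1in
\noindent{\bf\it Conventions.} We have listed all spectra in increasing order,
to agree with the numbering of symplectic eigenvalues in \cite{bj}. In \cite{f}
and \cite{fflp} they are listed in decreasing order. With that choice the
inequality signs in \eqref{eq2} and \eqref{eq3} are reversed.

\end{document}
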